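\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{The density of elliptic curves over a $p$-adic field with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite extension $K$ of $\Q_p$ and every prime $\ell$, we compute the probability that a random integral Weierstrass equation has a $K$-rational point of order $\ell$. The case $\ell=p$ is included, with no restriction on $p$ or on the ramification index $e$. More generally, we find the distribution of $E(K)[N]$ whenever $p^2\nmid N$, and that of the whole torsion subgroup when $e=1$ or $6e<p(p-1)$. We also show that the probability of a $\Q_p$-rational point of order $N$ is a rational function of $p$ on congruence classes exactly when $N\le5$.
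\end{abstract}

\section{Introduction}
\subsection{Main results}

Let $p$ be any prime and $K$ a finite extension of $\Q_p$, with ring of integers $\OO$, maximal ideal $\mm=\pi\OO$ and residue field $k$ of order $q$. Put $v(\pi)=1$, $|x|=q^{-v(x)}$ and $e=v(p)$, and let $\ve\in k^*$ be the residue of $p/\pi^e$. We give $W=\OO^5$ its Haar probability measure, and attach to $a\in W$ the curve
\[
E_a\colon y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6 .
\]
Let $\delta_N(K)$ be the probability that $E_a(K)$ contains a point of order $N$. Gajovi\'c, Radi\v{c}evi\'c and Verzobio \cite[Theorem 1.1]{GRV} computed $\delta_3(\Q_p)$ for $p\ge3$. We first extend their theorem to every $K$. We write $\zeta_n$ for a primitive $n$-th root of unity.

\begin{theorem}\label{thm:small}
Let $\ell\in\{2,3\}$, $d=v(\ell)$ and $m=\fl{d/(\ell^2-1)}$. If $\ell=3$ and $\zeta_3\notin K$, then
\[
\delta_3(K)=\frac{1}{2q^{d}}\left(\frac{q^2}{q^2+q+1}+\frac{q\,(q^{2\fl{d/2}}-1)}{q+1}\right).
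\]
If $\zeta_\ell\in K$, then
\[
\delta_\ell(K)=q^{-\ell d/(\ell-1)}\left(T_\ell+\frac{\ell(1-q^{-2})}{\ell^2-1}\sum_{n=1}^{m}q^{2\ell n}\right)+\frac{1-q^{-1}}{\ell-1}\sum_{n=m+1}^{d/(\ell-1)}q^{(\ell-1)n-d},
\]
where
\[
T_2=\frac{q(2q^3+2q^2+3)}{3(q^4+q^3+q^2+q+1)},\qquad T_3=\frac{q^2(3q^6+4q^2-4q+4)}{8(q^8+q^6+q^4+q^2+1)}.
\]
\end{theorem}

Next let $\ell=p\ge5$. Write $H(A,B)$ and $V(A,B)$ for the coefficients of $z^p$ and $z^{p^2}$ in the multiplication-by-$p$ series of $y^2=x^3+Ax+B$, where $z=-x/y$. Modulo $p$, the polynomial $H$ is the Hasse invariant. For $r\in\Q$, with fractional part $\{r\}$, put
\begin{align*}
S_r&=\{(A,B)\in k^2\setminus\{0\}: A=0\text{ unless }4r\in\Z,\ B=0\text{ unless }6r\in\Z\},\\
\kappa(r)&=\fl{(p-1)r}-\fl{4\{r\}}-\fl{6\{r\}}.
\end{align*}
Thus $S_r$ is empty unless $4r$ or $6r$ is an integer. Set $r_0=e/(p^2-1)$, $r_1=e/(p-1)$, and
\begin{align*}
n_0&=\#\{(A,B)\in S_0: H=1,\ 4A^3+27B^2\ne0\}+\frac{(p-1)(q-1)}{2(q^p-1)},\\
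n_r&=\#\{(A,B)\in S_r:H=0\}\quad(0<r<r_1),\qquad n_{r_1}=\#\{(A,B)\in S_{r_1}:H=-\ve\},\\
n^*&=\#\{(A,B,X,Y)\in S_{r_0}\times k^2: H=0,\ V\cdot(XY^p-X^pY)^{p-1}=\ve\}.
\end{align*}

\begin{theorem}\label{thm:p}
For $p\ge5$ and every $K$,
\[
\delta_p(K)=\frac{q^{8-e}}{(p-1)(q^{10}-1)}\cdot
\begin{cases}
\displaystyle (q-1)\sum_{0\le r\le r_1}n_rq^{\kappa(r)}&\text{if }\zeta_p\notin K,\\[3ex]
\displaystyle (q-1)\sum_{r_0\le r\le r_1}n_rq^{\kappa(r)}-\frac{n^*q^{\kappa(r_0)}}{p^2-1}&\text{if }\zeta_p\in K.
\end{cases}
\]
\end{theorem}

Both theorems are instances of a result on the structure of the torsion subgroup.

\begin{theorem}\label{thm:law}
Suppose that \textup{(a)} $p^2\nmid N$, or \textup{(b)} $e=1$, or \textup{(c)} $6e<p(p-1)$. Then the distribution of the isomorphism class of $E_a(K)[N]$ is given by explicit finite sums over $k$. They are obtained by solving the triangular system \eqref{eq:triangular}, whose left-hand sides are evaluated in Sections \ref{sec:small}--\ref{sec:law}. In case \textup{(a)} the distribution depends on $K$ only through $(k,e,\ve)$.
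\end{theorem}

In particular we obtain $\delta_\ell(K)$ for all primes $\ell$ and all $K$, and the distribution of $E_a(\Q_p)_{\mathrm{tors}}$ for all $p$. For example,
\[
\delta_2(\Q_2)=\frac{20}{31},\qquad \delta_3(\Q_2)=\frac27,\qquad \delta_4(\Q_2)=\frac{3397}{30690},\qquad \delta_5(\Q_5)=\frac{4\cdot5^7}{(5^5-1)^2}.
\]

\paragraph{Dependence on $p$.} In \cite[\S1.3]{GRV} it is predicted that rational functions of $p$ describe these densities up to level $5$ and no further. We confirm this.

\begin{theorem}\label{thm:rational}
If $2\le N\le5$, then $\delta_N(\Q_p)$ is a rational function of $p$ on each invertible residue class modulo $N$. If $N\ge6$, there is no integer $R\ge1$ such that $\delta_N(\Q_p)$ agrees with a rational function for all large primes $p\equiv1\pmod R$.
\end{theorem}

\paragraph{What is not proved.} Suppose that $K$ is ramified and $6e\ge p(p-1)$. For groups with an element of order $p^2$ we compute the contributions of ordinary and multiplicative reduction, but not those of supersingular and additive reduction. A formula for this remaining range must involve finer invariants of $K$: Proposition \ref{prop:sharp} shows that the last assertion of Theorem \ref{thm:law} fails for every $N$ divisible by $p^2$.

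\subsection{Previous work}

\paragraph{Densities.} The closest work is \cite{GRV}, from which we take the idea of integrating Jacobians of normal forms. Besides $\delta_3(\Q_p)$, that paper expresses $\delta_\ell(\Q_p)$ through point counts on moduli spaces for distinct primes $\ell,p\ge5$, and notes without details that $\ell=p$ could be treated over $\Q_p$. For odd $p$ the value of $\delta_2(\Q_p)$ follows from \cite{BCFG}. Cremona and Sadek \cite{CS} found the densities of the reduction types. Counting curves with given torsion over a finite field by means of modular curves is classical; see \cite{Howe}.

\paragraph{Points of order $p$.} David and Weston \cite[\S3]{DW} showed that, for unramified $K$ and $p>3$, a point of order $p$ on the reduction lifts with frequency $1/q$; see also \cite[Theorem 1.3]{GRV}. Proposition \ref{prop:good} extends this to all fields and all $p$-groups. Criteria for an individual curve to have $p$-torsion are given in \cite{Pa,KP} for additive reduction, and in \cite{OY} for curves over $\Q_p$ with good reduction and their base changes. The Newton polygon used in Section \ref{sec:formal} comes from the theory of the canonical subgroup of Lubin and Katz \cite{Ka73}; see also \cite{LR}.

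\subsection{Strategy and organization}

Over a ramified field it is hard to decide whether a given curve has a point of order $p$. We instead fix the formal parameter of the point and solve for one coefficient of the curve. The solution is unique because the Hasse invariant has simple zeros, and a change of variables then gives the expected number of points. This is a form of the $p$-adic Kac--Rice method of Evans \cite{Ev} and Caruso \cite{Ca}. The Weil pairing lets us correct for curves with full $p$-torsion.

Sections \ref{sec:prelim} and \ref{sec:moduli} contain preliminaries and normal forms. Theorem \ref{thm:small} is proved in Section \ref{sec:small}. Section \ref{sec:formal} contains the main local computation, and Section \ref{sec:law} deduces Theorems \ref{thm:p} and \ref{thm:law}. Theorem \ref{thm:rational} is proved in Section \ref{sec:comp}.

\section{Preliminaries}\label{sec:prelim}

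We use the notation $b_i,c_i,\Delta,\psi_n,E_0,E_1$ of \cite{Si1}. Equations with $\Delta=0$ form a null set and are ignored. A \emph{translation} is a substitution $(x,y)\mapsto(x+r,y+sx+t)$.

\subsection{Moments}

Write a finite abelian group as $G=G'\times G_p$, where $G_p$ is its Sylow $p$-subgroup. Let $i(G,A)$ be the number of injective homomorphisms $G\to A$, and put $M(G)=\int_W i(G,E_a(K))\,da$. As $G$ and $A$ run over the isomorphism classes of subgroups of $(\Z/N)^2$, we have
\begin{equation}\label{eq:triangular}
M(G)=\sum_A i(G,A)\Pr\big(E_a(K)[N]\cong A\big).
\end{equation}
If the groups are ordered by size, this system is triangular with non-zero diagonal. For a prime $\ell$ it gives
\begin{equation}\label{eq:delta}
\delta_\ell(K)=\frac{M(\Z/\ell)}{\ell-1}-\frac{M((\Z/\ell)^2)}{(\ell-1)(\ell^2-1)}.
\end{equation}
Let $M_\gr,M_\mult,M_\add$ be the parts of the integral $M$ coming from minimal equations with good, multiplicative and additive reduction. The non-minimal equations form $q^6$ disjoint translates of the set $\{a:\pi^i\mid a_i\text{ for all }i\}$, which is a rescaled copy of $W$ of measure $q^{-16}$. This is \cite[Proposition 2.1]{CS}, valid over every $K$ as noted there. Hence
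\begin{equation}\label{eq:minimal}
(1-q^{-10})M(G)=M_\gr(G)+M_\mult(G)+M_\add(G).
\end{equation}

\subsection{$p$-adic integration}

We use the change of variables formula \cite[Proposition 7.4.1]{Ig} freely. For $n\ge1$ and a binary form $f$ of degree $n$, summing geometric series gives
\begin{equation}\label{eq:integrals}
\int_\mm|t|^{n-1}dt=\frac{1-q^{-1}}{q^n-1},\qquad
\int_{\OO^2}|f|=\frac{1-q^{-1}}{1-q^{-n-2}}\left(\int_\OO|f(t,1)|\,dt+\int_\mm|f(1,t)|\,dt\right).
\end{equation}

\begin{lemma}\label{lem:KR}
Let $\Omega,\Omega'\subset K$ be compact open sets, and let $F\colon\Omega\times\Omega'\to K$ be analytic, with both partial derivatives non-zero where $F=0$. Suppose that for each $z\in\Omega'$ there is exactly one $t(z)\in\Omega$ with $F(t(z),z)=0$. Then, for measurable $g\ge0$,
\[
\int_\Omega\ \sum_{z:\,F(t,z)=0}g(z)\,dt=\int_{\Omega'}g(z)\left|\frac{\partial_zF}{\partial_tF}(t(z),z)\right|dz .
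\]
\end{lemma}
\begin{proof}
The map $z\mapsto t(z)$ is a local analytic isomorphism with derivative $-\partial_zF/\partial_tF$. Change variables on discs where it is injective.
\end{proof}

\subsection{Formal groups}

For an integral equation, minimal or not, the points with $v(x)<0$ are parametrized by $z=-x/y$, and $v(z)=-v(x)/2$. The invariant differential $\omega$ is a unit times $dz$, and $[n]^*\omega=n\omega$. Therefore
\begin{equation}\label{eq:derivative}
|[n]'(z)|=|n|\qquad\text{when }v(z)>0.
\end{equation}
The coefficient of $z^n$ in $[p](z)$ lies in $\Z[a]=\Z[a_1,\dots,a_6]$ and has weight $n-1$, where $a_i$ has weight $i$. For any $p$, let $H$ and $V$ be the coefficients of $z^p$ and $z^{p^2}$. Over an $\F_p$-algebra, a homomorphism of formal groups with zero linear term is a series in $z^p$. So $[p](z)$ is a series in $z^p$ modulo $p$, and in $z^{p^2}$ modulo $(p,H)$. Thus
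\begin{equation}\label{eq:Phi}
\Phi(z):=[p](z)/z=p\,U_0+Hz^{p-1}U_1+z^{p^2-1}U_2,
\end{equation}
where $U_0,U_1,U_2\in\Z[a][[z]]$ have constant terms $1,1,V$.

In characteristic $p$, the polynomial $H$ is the Hasse invariant, and it is unchanged by translations. It is non-zero at ordinary and at nodal equations. At a supersingular equation we have $H=0$ and $V\ne0$, and also $dH\ne0$ by Igusa's theorem that the Hasse invariant has simple zeros \cite[\S12.4]{KM}.

\section{Moduli spaces of Weierstrass equations with marked torsion}\label{sec:moduli}

\subsection{Groups of order at most four}

For each group $\Gamma$ of order at most $4$, consider the following family $E_u$. It is homogeneous when $u_i$ is given weight $w_i$.
\[
\begin{array}{c|l|c|l|l}
\Gamma&E_u&(w_1,w_2)&\Delta&J\\\hline
0&y^2=x^3+u_1x+u_2&(4,6)&-16(4u_1^3+27u_2^2)&12\\
\Z/2&y^2=x^3+u_1x^2+u_2x&(2,4)&16u_2^2(u_1^2-4u_2)&4u_2\\
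(\Z/2)^2&y^2=x(x-u_1)(x-u_2)&(2,2)&16u_1^2u_2^2(u_1-u_2)^2&4u_1u_2(u_1-u_2)\\
\Z/3&y^2+u_1xy+u_2y=x^3&(1,3)&u_2^3(u_1^3-27u_2)&3u_2^2\\
\Z/4&y^2+u_1xy+u_1u_2y=x^3+u_2x^2&(1,2)&u_1^2u_2^4(u_1^2-16u_2)&4u_1u_2^3
\end{array}
\]
For $\Gamma\ne0$ the marked point is $(0,0)$, followed by $(u_1,0)$ in the third row.

\begin{lemma}\label{lem:forms}
Applying translations to $E_u$ gives a bijection from $\{(u,r,s,t)\in K^5:\Delta(u)\ne0\}$ to the set of pairs $(a,\iota)$ with $a\in K^5$ non-singular and $\iota\colon\Gamma\hookrightarrow E_a(K)$. The Jacobian of $(u,r,s,t)\mapsto a$ is $\pm J(u)$.
\end{lemma}
\begin{proof}
In the first three rows, complete the square, and then either complete the cube or move the first marked point to the origin. In the last two, move the marked point $P$ to the origin and make its tangent horizontal. This gives $a_4=a_6=0$ and $2P=(-a_2,a_1a_2-a_3)$. So $P$ has order $3$ exactly when $a_2=0$, and order $4$ exactly when $a_3=a_1a_2$. In each case the translation is unique.

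The translations form a unipotent group acting on $K^5$ with Jacobian $1$, so we may compute at $r=s=t=0$. There
\begin{equation}\label{eq:tangent}
\partial_ra=(0,3,a_1,2a_2,a_4),\qquad\partial_sa=(2,-a_1,0,-a_3,0),\qquad\partial_ta=(0,0,2,-a_1,-a_3).
\end{equation}
Taking the determinant with $\partial a/\partial u_1$ and $\partial a/\partial u_2$ gives the last column.
\end{proof}

Call the family \emph{tame} if $p\nmid\#\Gamma$ and, when $\Gamma=0$, also $p\ge5$. Put $h(u)=\min_i v(u_i)/w_i$.

\begin{lemma}\label{lem:tame}
In a tame family, $(u,r,s,t)$ gives a minimal integral equation if and only if $0\le h(u)<1$ and $r,s,t\in\OO$. Its reduction is additive if and only if $h(u)>0$.
\end{lemma}
\begin{proof}
In the five rows, $c_4$ equals $-48u_1$, $16(u_1^2-3u_2)$, $16(u_1^2-u_1u_2+u_2^2)$, $u_1(u_1^3-24u_2)$ and $u_1^4-16u_1^2u_2+16u_2^2$. In the tame case the only common zero of $c_4$ and $\Delta$ over $\bar k$ is $u=0$. By homogeneity, $\min(v(c_4)/4,v(\Delta)/12)=h(u)$. Translations preserve $c_4$ and $\Delta$, so a translate can be integral only if $h(u)\ge0$. In that case $E_u$ is integral, and it is minimal exactly when $h(u)<1$. Finally, a translation between minimal equations is integral \cite[Proposition VII.1.3]{Si1}.
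\end{proof}

\subsection{Points of order eight and nine}\label{sec:89}

We also need the Tate normal forms for $Y_1(8)$ and $Y_1(9)$ \cite[Table 3]{Ku}. They show that a Weierstrass equation with a marked point of order $8$ or $9$ is, in a unique way, a translate of
\[
y^2+\lambda\alpha_1xy+\lambda^3\alpha_3y=x^3+\lambda^2\alpha_2x^2,\qquad\lambda\in K^*,
\]
with marked point $(0,0)$. Here the $\alpha_i$ are polynomials in a parameter $\tau\in K$. For order $8$,
\begin{gather*}
\alpha_1=-\tau^2+4\tau-2,\qquad\alpha_2=-(\tau-1)(\tau-2),\qquad\alpha_3=\tau\alpha_2,\\
\Delta=\lambda^{12}\tau^2(\tau-1)^8(\tau-2)^4(\tau^2-8\tau+8),\qquad J=8\lambda^9\tau(\tau-1)^7(\tau-2)^3 .
\end{gather*}
For order $9$,
\begin{gather*}
\alpha_1=1-\tau^2(\tau-1),\qquad\alpha_2=\alpha_3=-\tau^2(\tau-1)(\tau^2-\tau+1),\\
\Delta=\lambda^{12}\tau^9(\tau-1)^9(\tau^2-\tau+1)^3(\tau^3-6\tau^2+3\tau+1),\qquad J=9\lambda^9\tau^8(\tau-1)^8(\tau^2-\tau+1)^2 .
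\end{gather*}
In both cases $\pm J$ is the Jacobian of $(\lambda,\tau,r,s,t)\mapsto a$, computed from \eqref{eq:tangent}.

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

Let $\ell\in\{2,3\}$ and $d=v(\ell)$. Equations in this section need not be minimal. The \emph{depth} of a point of $E_a(\bar K)$ is $\max(0,-v(x)/2)$. A point of order $\ell$ is \emph{deepest} if no point of order $\ell$ in $E_a(\bar K)$ has greater depth.

Suppose that $\zeta_\ell\in K$ and that $P$ is a rational point of order $\ell$ which is not deepest. Then the deepest points generate a Galois-stable line not containing $P$, and Galois acts trivially on this line by the Weil pairing. So a rational deepest point exists whenever $E_a(K)[\ell]\ne0$. Let $\nu$ be the number of rational deepest points. Give each of them weight $1/\nu$, and give all other points weight $0$. Then $\delta_\ell(K)$ is the expected total weight.

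\subsection{Points of depth zero}

Put $s_\ell=\int_\OO|t|^{\ell-1}dt$, so that $s_2=q/(q+1)$ and $s_3=q^2/(q^2+q+1)$.

\begin{lemma}\label{lem:depth0}
The expected number of rational points of order $\ell$ and depth $0$ is $q^{-d}s_\ell$. If $\zeta_\ell\in K$, their expected total weight is $q^{-\ell d/(\ell-1)}T_\ell$.
\end{lemma}
\begin{proof}
Let $f$ be a product of $\ell+1$ linear forms over $\OO$ that are pairwise independent modulo $\mm$. By \eqref{eq:integrals},
\[
I_\ell:=\int_{\OO^2}|f|^{\ell-1}=\frac{1-q^{-1}}{1-q^{-\ell^2-1}}\left(\frac{q-\ell}{q}+\frac{(\ell+1)(1-q^{-1})}{q^\ell-1}\right),
\qquad\text{whence}\qquad T_\ell=\frac{s_\ell}{\ell-1}-\frac{I_\ell}{\ell^2-1}.
\]

Let $\ell=2$. A pair $(a,P)$ with $P$ of depth $0$ is uniquely a translate, with $s=0$, of $y^2+a_1xy=x^3+a_2x^2+a_4x$ marked at the origin, where $(a_1,a_2,a_4,r,t)\in\OO^5$. By \eqref{eq:tangent} the Jacobian is $\pm2a_4$, which gives the first claim. The other points of order $2$ satisfy $x^2+(b_2/4)x+a_4=0$. So $P$ is deepest exactly when $a_1\in2\OO$, and then $b_2/4$ is uniform on $\OO$. The weight is $1/3$ if the quadratic splits and $1$ otherwise. Parametrizing by the two roots shows that the integral of $|a_4|$ over the split quadratics is $I_2/2$. The expected weight is therefore $|2|^2(s_2-I_2/3)$.

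Let $\ell=3$. If $P$ has depth $0$, its tangent slope is a root of $X^2+a_1X-a_2-3x(P)$, so it is integral. Hence the pairs $(a,P)$ of depth $0$ correspond to $(u,r,s,t)\in\OO^5$ in Lemma \ref{lem:forms}. Since $J=3u_2^2$, the first claim follows.

Now let $\zeta=\zeta_3\in K$ and $\rho=\sqrt{-3}$. The points of order $3$ other than $\pm P$ satisfy
\[
3x^3+u_1^2x^2+3u_1u_2x+3u_2^2=0,
\]
so $P$ is deepest exactly when $u_1\in\rho\OO$. The map $x\mapsto u_1+3u_2/x$ sends the roots of this cubic to the cube roots of $u_1^3-27u_2$. As Galois acts on $E[3]$ through a $3$-group, the weight is $1/8$ if $u_1^3-27u_2=c^3$ for some $c\in K$, and $1/2$ otherwise.

In the first case put $Y=c/\rho$ and $l_j=(u_1-\zeta^jc)/3$. Then $u_2=l_0l_1l_2$, and the differences of the $l_j$ are unit multiples of $Y$. It follows that $u\in\rho\OO\times\OO$ if and only if $(l_0,Y)\in\OO^2$, and that $Y,l_0,l_1,l_2$ are pairwise independent modulo $\mm$ as forms in $(l_0,Y)$. The map $(l_0,Y)\mapsto u$ is $3$-to-$1$, and its Jacobian has absolute value $|\rho Y^2|$. So the integral of $|u_2|^2$ over the locus of weight $1/8$ is $|\rho|I_3/3$. The expected weight is $|3\rho|(s_3/2-I_3/8)$.
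\end{proof}

\subsection{Points of positive depth}

\begin{lemma}\label{lem:depthn}
Rational points of order $\ell$ and depth $n\ge1$ occur only if $n\le d/(\ell-1)$. Their expected number is then $(1-q^{-1})q^{(\ell-1)n-d}$. If $\zeta_\ell\in K$, their expected total weight is
\[
\frac{\ell(1-q^{-2})}{\ell^2-1}\,q^{2\ell n-\ell d/(\ell-1)}\quad\text{if }n\le\frac d{\ell^2-1},\qquad\qquad\frac{1-q^{-1}}{\ell-1}\,q^{(\ell-1)n-d}\quad\text{otherwise.}
\]
\end{lemma}
\begin{proof}
Torsion in the formal group has $p$-power order, so we may assume $p=\ell$. For $\ell=2$ the points in question are the zeros of
\[
\Psi=\psi_2/y=2-a_1z-a_3z^3U,\qquad U\in1+z\Z[a][[z]].
\]
For $\ell=3$ we use the formal parameter $z=x^{-1/2}=-x/y+\cdots$ and the measure-preserving coordinates $(a_1,a_3,b_2,b_4,b_6)$ on $W$. As $4b_8=b_2b_6-b_4^2$, the points are the zeros of
\[
\Psi=\psi_3/x^4=3(1+b_4z^4+b_6z^6)+b_2z^2(1+b_6z^6/4)-b_4^2z^8/4 .
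\]
In both cases $\Psi$ is the sum of $\ell$, $Az^{\ell-1}$ and $Bz^{\ell^2-1}$, each multiplied by an integral series with constant term $1$. Here $(A,B)=(-a_1,-a_3)$ or $(b_2,-b_4^2/4)$.

Let $v(z)=n$. If $(\ell-1)n>d$, the first term dominates and $\Psi\ne0$. Otherwise fix $z$ and the four coordinates other than $A$. As a series in $A$, the function $z^{1-\ell}\Psi$ is congruent to $A+\ell z^{1-\ell}$ modulo $\mm$. So it has exactly one zero $A\in\OO$, and $|\partial_A\Psi|=|z|^{\ell-1}$.

The function $x(\ell P)\psi_\ell(P)^2$ is a monic integral polynomial of degree $\ell^2$ in $x(P)$. This gives $|[\ell](z)|=|z\Psi(z)|$ on $\mm$, so $|\partial_z\Psi|=|\ell/z|$ at a zero, by \eqref{eq:derivative}. By Lemma \ref{lem:KR}, the expected number of zeros of valuation $n$ is
\[
\int_{v(z)=n}|\ell|\,|z|^{-\ell}dz=(1-q^{-1})q^{(\ell-1)n-d},
\]
whatever the values of the other four coordinates.

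Now assume $\zeta_\ell\in K$. Let $z$ be a zero and put $\xi=Bz^{\ell^2-1}/\ell$. Then $\xi=\beta^{\ell-1}$, where $\beta=-a_3z^3/2$ or $\beta=b_4z^4/(2\sqrt{-3})$. For fixed $z$, the variable $\beta$ is uniform on $\pi^j\OO$, with $j=(\ell+1)n-d/(\ell-1)$. We show that it determines the weight.

If $v(\beta)<0$, then $\Psi(zX)/(\ell\xi)$ reduces to $X^{\ell^2-1}-X^{\ell-1}$. Hence there is a deeper zero, and the weight is $0$. If $v(\beta)\ge0$, then $X\Psi(zX)/\ell$ reduces to the separable polynomial
\[
X-(1+\bar\xi)X^\ell+\bar\xi X^{\ell^2}=\bar\beta^{\,\ell-1}(X^\ell-X)^\ell-(X^\ell-X).
\]
So the point is deepest, and by Hensel's lemma this polynomial has $\nu+1$ roots in $k$. Thus $\nu=\ell^2-1$ for the $q/\ell-1$ non-zero values of $\bar\beta$ whose inverse has the form $X^\ell-X$ with $X\in k$, and $\nu=\ell-1$ otherwise.

If $j>0$, the weight is always $1/(\ell-1)$. If $j\le0$, each residue $\bar\beta$ has probability $q^{j-1}$, and the mean weight is
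\[
q^{j-1}\left(\frac{q/\ell-1}{\ell^2-1}+\frac{q-q/\ell+1}{\ell-1}\right)=q^{j-1}\frac{\ell(q+1)}{\ell^2-1}.
\]
Multiplying by the expected number of zeros proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
If $\zeta_\ell\in K$, add the weights in Lemmas \ref{lem:depth0} and \ref{lem:depthn}. For every $K$ the two lemmas also give
\begin{equation}\label{eq:Ml}
M(\Z/\ell)=q^{-d}\Big(s_\ell+(1-q^{-1})\sum_{1\le n\le d/(\ell-1)}q^{(\ell-1)n}\Big).
\end{equation}
If $\zeta_3\notin K$, the Weil pairing excludes full $3$-torsion, so $\delta_3(K)=M(\Z/3)/2$.
\end{proof}

\section{$p$-torsion in the formal group}\label{sec:formal}

In this section $p$ is arbitrary, and again $r_0=e/(p^2-1)$ and $r_1=e/(p-1)$. Let $E_u$ be either a tame family, or the general Weierstrass equation with $u=a$ and weights $1,2,3,4,6$. Fix compatible powers $\pi^r\in\bar K$ for $r\in\Q$.

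\begin{definition}
Let $h\in[0,1)$ be rational, with $h=0$ in the case of the general equation. Let $\bar u$ be a vector over $k$ such that $E_{\bar u}$ is smooth or nodal, and $\bar u_i=0$ whenever $w_ih\notin\Z$. The \emph{cell} $D(h,\bar u)$ is the set of vectors $u$ over $K$ such that each $\tilde u_i=\pi^{-w_ih}u_i$ is integral with residue $\bar u_i$. It is \emph{supersingular} if $H(\bar u)=0$.
\end{definition}

A cell is a product of discs of measures $q^{-\fl{w_ih}-1}$. In a tame family there are finitely many cells, and they partition the set $0\le h(u)<1$.

For $u\in D=D(h,\bar u)$, the \emph{level} of a point of $E_u$ is $\max(0,h-v(x)/2)$. The points of positive level form the formal group of the rescaled equation $E_{\tilde u}$, with parameter $Z=\pi^hz$, and their level is $v(Z)$. Those defined over $K$ form a group $E_u^+(K)$, parametrized by the $z\in K$ with $v(z)>-h$. In particular their levels lie in $h+\Z$.

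Let $m(D,G_p)$ be the mean over $D$ of $i(G_p,E_u^+(K))$. Then $m(D,0)=1$ and $m(D,\Z/p)=\sum_{r>0}m_r(D)$, where $m_r(D)$ is the mean number of rational points of order $p$ and level $r$.

\begin{proposition}\label{prop:first}
Let $r\in h+\Z$ be positive. Then
\[
m_r(D)=\begin{cases}
(q-1)q^{\fl{(p-1)r}-e}&\text{if $r<r_1$ and $D$ is supersingular},\\
\#\{X\in k:H(\bar u)X^{p-1}=-\ve\}&\text{if }r=r_1,\\
0&\text{otherwise.}
\end{cases}
\]
In the last two cases the number of points is constant on $D$.
\end{proposition}
\begin{proof}
By homogeneity $\Phi(u,z)=\Phi(\tilde u,Z)$, and we apply \eqref{eq:Phi} to the right-hand side. The first term dominates if $r>r_1$, and the second dominates if $r<r_1$ and $H(\bar u)\ne0$. If $r=r_1$, put $z=\pi^{r-h}X$. Then $\pi^{-e}\Phi$ is a series in $X$ over $\OO$, converging on $\OO$, with reduction $\ve+H(\bar u)X^{p-1}$. Hensel's lemma gives the second case.

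Now let $D$ be supersingular and $r<r_1$. Choose $j$ with $(\partial H/\partial u_j)(\bar u)\ne0$. This is possible by Igusa's theorem. For a tame family we also use that $J(\bar u)\ne0$ and that $H$ modulo $p$ is invariant under translations.

Fix the $u_i$ with $i\ne j$, and fix $z\in K$ with $v(z)=r-h$. Since $(p-1)r<e$, the expression
\[
Z^{1-p}\Phi=pZ^{1-p}U_0+H(\tilde u)U_1+Z^{p^2-p}U_2
\]
is an integral series in $\tilde u_j$ with the same reduction as $H(\tilde u)$. This reduction has a simple zero at $\bar u_j$. By Hensel's lemma there is exactly one zero $\tilde u_j\in\bar K$ with residue $\bar u_j$. The corresponding $u_j$ is the only zero of a series over $K$ in a Galois-stable disc, so it lies in $K$.

At this zero $\partial\Phi/\partial u_j$ has valuation $(p-1)r-w_jh$, which is therefore an integer. Also $|\partial_z\Phi|=|p/z|$, by \eqref{eq:derivative} for $E_{\tilde u}$. We apply Lemma \ref{lem:KR} and divide by the measure of the $u_j$-disc:
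\[
m_r(D)=q^{\fl{w_jh}+1}\int_{v(z)=r-h}\left|\frac pz\right|q^{(p-1)r-w_jh}\,dz=(q-1)q^{\fl{(p-1)r}-e}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:second}
We have $m(D,(\Z/p)^2)=0$ unless $D$ is supersingular and $\zeta_p\in K$. In that case
\[
m(D,(\Z/p)^2)=(p^2-1)\sum_{0<r<r_0}m_r(D)+q^{\fl{(p-1)r_0}-e}\,\#\{(X,Y)\in k^2:V(\bar u)(XY^p-X^pY)^{p-1}=\ve\},
\]
where the last term is omitted if $r_0\notin h+\Z$.
\end{proposition}
\begin{proof}
The first assertion follows from the height of the formal group and the Weil pairing. For the second, put $\eta=v(H(\tilde u))>0$. As $V(\tilde u)$ is a unit, \eqref{eq:Phi} shows that the Newton polygon of $\Phi(\tilde u,Z)$, up to degree $p^2-1$, is the lower convex hull of $(0,e)$, $(p-1,\eta)$ and $(p^2-1,0)$.

Suppose that $\eta<pe/(p+1)$. Then $p-1$ points of order $p$ have level greater than $r_0$, and they generate a Galois-stable line. The other $p^2-p$ have level less than $r_0$. If one of the latter is rational, then all of $E_u[p]$ is rational, since the determinant of the Galois action is trivial. So the number of rational ordered bases of $E_u[p]$ is $p^2-1$ times the number of rational points of order $p$ and level less than $r_0$.

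Suppose that $\eta\ge pe/(p+1)$. Then every point of order $p$ has level $r_0$. The previous case therefore accounts for exactly the first term of the formula, and we may assume $r_0\in h+\Z$. Put $z=\pi^{r_0-h}T$ and $\theta=\pi^{(p-1)(r_0-h)-e}H(u)$. The condition on $\eta$ says that $\theta\in\OO$, and then $\pi^{-e}T\Phi$ reduces to the separable additive polynomial
\[
\ve T+\bar\theta T^p+V(\bar u)T^{p^2}.
\]
By Hensel's lemma, $E_u[p]$ is rational if and only if this polynomial splits over $k$.

If $X,Y\in k$ are independent over $\F_p$, the monic polynomial whose roots are $\F_pX+\F_pY$ is additive, with linear coefficient $(XY^p-X^pY)^{p-1}$. Hence each pair $(X,Y)$ counted in the statement is a basis of the roots for exactly one $\bar\theta\in k$, and all bases of split polynomials arise in this way.

It remains to find the probability of a given $\bar\theta$. Take $j$ as in the previous proof and fix the other coordinates. The same use of Hensel's lemma shows that $u_j\mapsto H(u)$ is a bijection onto $\{x\in K:v(x)>(p-1)h\}$, with derivative of constant absolute value. So $\theta$ is uniform on the fractional ideal $\pi^{\fl{(p-1)r_0}+1-e}\OO$, which contains $\OO$. Each residue class in $\OO$ has probability $q^{\fl{(p-1)r_0}-e}$.
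\end{proof}

\begin{lemma}\label{lem:nop2}
If $6e<p(p-1)$, then $E_u^+(K)$ has no point of order $p^2$.
\end{lemma}
\begin{proof}
Such a point has level at most $e/(p^2-p)$ by \cite[Theorem IV.6.1]{Si1}. But every positive element of $h+\Z$ is at least $1/6$.
\end{proof}

\section{Proof of Theorems \ref{thm:p} and \ref{thm:law}}\label{sec:law}

\subsection{Good reduction}

Let $\bar a\in k^5$ define an ordinary curve, with unit root of Frobenius $\alpha\in\Z_p^*$. Let $C_{\bar a}$ be the finite cyclic group of $p$-power roots of unity $\zeta$ in the maximal unramified extension of $K$ that satisfy $\Frob_q(\zeta)=\zeta^\alpha$.

\begin{proposition}\label{prop:good}
For all $K$ and $G$,
\[
M_\gr(G)=q^{-5}\sum_{\bar a\in k^5,\ \Delta(\bar a)\ne0}i(G',E_{\bar a}(k))\,m_{\bar a}(G_p).
\]
Here $m_{\bar a}(G_p)=m(D(0,\bar a),G_p)$ if $\bar a$ is supersingular. If $\bar a$ is ordinary, then
\[
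m_{\bar a}(G_p)=\sum_{\phi\in\operatorname{Hom}(G_p,E_{\bar a}(k))}q^{-v(\#\phi(G_p))}\,i(\ker\phi,C_{\bar a}),
\]
and the term indexed by $\phi$ is the mean number of injections with reduction $\phi$.
\end{proposition}
\begin{proof}
Reduction is an isomorphism on prime-to-$p$ torsion. In the supersingular case all $p$-power torsion lies in the formal group. So only the ordinary case needs proof.

Write the lifts of $\bar a$ as $a^0+t$, with $t=(t_1,\dots,t_5)$ and $t_j\in\mm$. Formal groups of height one are rigid \cite[\S2]{Ka81}, so there is an isomorphism $f_t(z)\in z\OO[[t,z]]$ from the formal group of $E_{a^0}$ to that of $E_{a^0+t}$. By the Weil pairing, their geometric torsion is $\operatorname{Hom}(T_pE_{\bar a}(\bar k),\mu_{p^\infty})$. Its Galois invariants form a group isomorphic to $C_{\bar a}$. We identify $C_{\bar a}$ with the set of parameters of the rational torsion points in the formal group of $E_{a^0}$.

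Fix $\phi$ and an injection $\psi\colon\ker\phi\to C_{\bar a}$. The image of $\phi$ is cyclic, say of order $n$ with generator $\phi(g)$. Injections $G_p\to E_{a^0+t}(K)$ that reduce to $\phi$ and extend $f_t\circ\psi$ correspond to points $P$ reducing to $\phi(g)$ with $z(nP)=f_t(\psi(ng))$. We must show that the mean number of these points is $|n|$. This is clear for $n=1$, so let $n>1$.

Let $s\in\mm$ be a local parameter on the residue disc of $\phi(g)$, and put
\[
F(t,s)=z(nP)-f_t(\psi(ng))\in\OO[[t,s]].
\]
Then $F\equiv z(nP)\pmod\pi$ and $F(0,0)\in\mm$. Also $|\partial_sF|=|n|$, because $[n]^*\omega=n\omega$.

We claim that some $(\partial F/\partial t_j)(0,0)$ is a unit. Otherwise, on every deformation $E'$ of $E_{\bar a}$ over $k[\xi]/(\xi^2)$, the point $\phi(g)$ lifts to a point killed by $n$. Then $E'$ contains $\Z/p$; let $E''$ be the quotient. The dual isogeny $E''\to E'$ has kernel $\mu_p$, which must be the kernel of Frobenius. So $E'\cong E''^{(p)}$. This deformation is trivial, since the $p$-th power map of $k[\xi]/(\xi^2)$ factors through $k$. As non-trivial first-order deformations exist, the claim follows.

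Hence $F=0$ has a unique solution $t_j\in\mm$ for each value of the other variables. Lemma \ref{lem:KR} now gives the mean $|n|$.
\end{proof}

\subsection{Bad reduction}

Let $L/K$ be the unramified quadratic extension, and $L^1\subset L^*$ the kernel of the norm.

\begin{proposition}\label{prop:mult}
For $\chi\in\operatorname{Hom}(G,\Q/\Z)$ let $n_\chi$ be its order. For all $K$ and $G$,
\[
M_\mult(G)=\frac{(q-1)^2}{2q^2}\left(\sum_\chi\frac{|n_\chi|\,i(\ker\chi,K^*)}{q^{n_\chi}-1}+\sum_{2\chi=0}\frac{|n_\chi|\,i(\ker\chi,L^1)}{q^{n_\chi}-1}\right),
\]
where $|n_\chi|=q^{-v(n_\chi)}$.
\end{proposition}
\begin{proof}
The split and the non-split nodal equations each have measure $(q-1)/(2q^2)$: there are $q^2$ positions for the node, and $q(q-1)/2$ tangent cones of each kind. On a nodal residue class, $c_4$ is a unit independent of $a_6$, and $\partial\Delta/\partial a_6=c_6$ is a unit. So $1/j$ is uniform on $\mm$, and hence so is the Tate parameter $Q\in j^{-1}+j^{-2}\Z[[j^{-1}]]$.

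In the split case $E(K)=K^*/Q^\Z$. An injection $\iota$ of $G$ determines a character $\chi=v(\iota(\cdot))/v(Q)$, of order $n$ say, and an injection $\psi\colon\ker\chi\to\OO^*$. Fix $g$ with $\chi(g)=1/n$. The injections with given $(\chi,\psi)$ correspond to the $t\in K^*$ with $t^n=Q\psi(ng)$. Their mean number is
\[
q\int_\mm|nt^{n-1}|\,dt=|n|\frac{q-1}{q^n-1}.
\]

In the non-split case $E(K)$ consists of the classes in $L^*/Q^\Z$ with norm in $Q^\Z$ \cite[Corollary V.5.4]{Si2}. So $n\le2$ and $\psi$ takes values in $L^1$. For $n=1$ each $\psi$ gives one injection. For $n=2$ the conditions on $t\in L^*$, with conjugate $t^\sigma$, are $tt^\sigma=Q$ and $t/t^\sigma=\psi(2g)$. By Hilbert's Theorem 90, the second says that $t=t_0s$ with $t_0$ a fixed unit and $s\in K^*$. The first becomes $Q=t_0t_0^\sigma s^2$, so the mean is the same as before.
\end{proof}

\begin{proposition}\label{prop:add}
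If $\#G'>4$, then $M_\add(G)=0$. Suppose that $\#G'\le4$, and that $p\ge5$ or $G'\ne0$. If $pG_p=0$, then
\[
M_\add(G)=\sum_D m(D,G_p)\int_D|J(u)|\,du,
\]
summed over the cells with $h>0$ in the family for $\Gamma=G'$. If $pG_p\ne0$ and $6e<p(p-1)$, then $M_\add(G)=0$.
\end{proposition}

The integrals here are geometric series, since at most one of the distinct linear factors of $J$ vanishes at $\bar u$.

\begin{proof}
For additive reduction, $E_0(K)$ is a pro-$p$ group of index at most $4$ \cite[Theorem VII.6.1]{Si1}. If $G'$ embeds in $E(K)$, it therefore embeds in $E(K)/E_0(K)$. This proves the first statement.

Under the further hypothesis the family for $G'$ is tame. Moreover the index is prime to $p$, being at most $4$ and divisible by $\#G'$. So all $p$-power torsion lies in $E_0(K)$. For $0<h(u)<1$ the reduction of $E_u$ is $y^2=x^3$. Non-zero points of $E_0(K)$ thus have $v(x)\le0$, and so have positive level. Lemmas \ref{lem:forms} and \ref{lem:tame} give
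\[
M_\add(G)=\int_{0<h(u)<1}i(G_p,E_u^+(K))\,|J(u)|\,du .
\]
On a supersingular cell $|J|$ is constant, because $J(\bar u)\ne0$. On the other cells $i(G_p,E_u^+(K))$ is constant when $pG_p=0$, by Propositions \ref{prop:first} and \ref{prop:second}. This proves the formula. The last statement follows from Lemma \ref{lem:nop2}.
\end{proof}

\subsection{Unramified extensions of $\Q_2$ and $\Q_3$}

\begin{proposition}\label{prop:unram}
Let $e=1$ and $p\le3$, and suppose that $G$ has an element of order $p^2$. Then supersingular curves do not contribute to $M_\gr(G)$, and $M_\add(G)=0$ apart from four cases. For $p=3$,
\[
M_\add(\Z/9)=\frac{q-1}{q^6}.
\]
For $p=2$, writing $M^*=M-M_\gr-M_\mult$,
\begin{gather*}
M_\add(\Z/8)=\frac{(q-1)(q^2-q-1)}{q^{10}(q+1)},\qquad M^*(\Z/4)=\frac1{(q+1)^2(q^2+1)},\\
M^*(\Z/2\times\Z/4)=\frac{q^2(q-1)(q^6-q^5-q^4-q^2+q-1)}{(q^{10}-1)(q+1)(q^2+1)}.
\end{gather*}
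\end{proposition}
\begin{proof}
If $H(a)\in\mm$ and $z\in\mm$, the first term of \eqref{eq:Phi} dominates. So all non-zero rational torsion points on such an equation are integral. This settles the supersingular case.

For additive reduction it shows that the torsion of $E_0(K)$ embeds in $k$, and so is killed by $p$. If $G$ embeds in $E(K)$, the index $c=[E(K):E_0(K)]\le4$ is then divisible by $p$, hence is a power of $p$. So $G$ is a $p$-group killed by $pc$. As $\zeta_3\notin K$ for $p=3$ and $\zeta_4\notin K$ for $p=2$, the only candidates are the four groups listed and $\Z/2\times\Z/8$.

\emph{Order $9$.} We use Section \ref{sec:89}. The curve is semistable if $v(\tau)<0$ (take $\lambda=\tau^{-3}$), and if $\tau\in\OO$ is not $-1$ modulo $3$ (take $\lambda=1$). Let $\tau=2+x$ with $x\in3\OO$. The last two factors of $\Delta$ are $(x^2+3x+3)^3$ and $x^3-9x-9$. For $\lambda\in\OO^*$ we get cuspidal reduction, $v(\Delta)=5$ and $|J|=q^{-4}$. Hence $M_\add(\Z/9)=(1-q^{-1})q^{-1}q^{-4}$.

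\emph{Order $8$.} If $v(\tau)\le0$ take $\lambda=\tau^{-2}$, and if $\tau\equiv2\pmod4$ take $\lambda=1/2$. In both cases the equation is integral with $a_1$ a unit, so the curve is semistable.

For the remaining $\tau\in2\OO$, the equation with $\lambda=1$ has cuspidal reduction, and we claim that it is minimal. If $v(\tau)=1$, then $v(\Delta)=8$. If $v(\tau)\ge2$, then $b_2\equiv-4\pmod{16}$, $v(b_4)\ge4$ and $v(b_6)\ge6$, so $c_6/64\equiv1\pmod4$. But every integral equation has $c_6\equiv-a_1^6\pmod 4$, and $-1$ is not a square modulo $4\OO$. This proves the claim. For these $\tau$ and $\lambda\in\OO^*$ we have $|J|=q^{-6}|\tau|$, so
\[
M_\add(\Z/8)=(1-q^{-1})q^{-6}\left(\frac1{q(q+1)}-\frac1{q^3}\right).
\]
If the $2$-torsion were rational, $\Delta$ would be a square, and so would $(\tau/2-2)^2-2$. This is impossible, since two squares that agree modulo $2$ agree modulo $4$. So $\Z/2\times\Z/8$ does not occur with additive reduction.

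\emph{Order $4$.} Here $M^*$ is the integral over all $a\in W$ with $a_1\in\mm$, minimal or not. If $P$ has order $4$ on such an equation, then $P$ and $2P$ are integral. By the duplication formula, so is the tangent slope at $P$. Hence the pairs $(a,P)$ correspond to $(u,r,s,t)\in\OO^5$ with $u_1\in\mm$, and
\[
M^*(\Z/4)=\int_{\mm\times\OO}|4u_1u_2^3|\,du=\frac1{(q+1)^2(q^2+1)}.
\]
The point $P$ extends to two injections of $\Z/2\times\Z/4$ if $u_1^2-16u_2$ is a square, and to none otherwise. This is also the number of $(X,Y)\in\OO^2$ with $u=(2(X+Y),XY)$. So, by \eqref{eq:integrals},
\[
M^*(\Z/2\times\Z/4)=\int_{\OO^2}|16X^3Y^3(X^2-Y^2)|=\frac{q^{-4}(1-q^{-1})}{1-q^{-10}}\left(\frac{q-2}q+\frac{2(1-q^{-1})}{q^4-1}+\frac{q-1}{q^3(q+1)}\right).
\]
The last summand is $\int_{1+\mm}|t^2-1|\,dt=q^{-3}\int_\OO|s(s+1)|\,ds$. Simplifying gives the stated value.
\end{proof}

\subsection{Summing the contributions}

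\begin{proof}[Proof of Theorem \ref{thm:law}]
We must evaluate $M(G)$ for every $G\subset(\Z/N)^2$. We have $M(0)=1$. For $p\le3$, the moments of $\Z/p$ and $(\Z/p)^2$ are given by \eqref{eq:Ml}, \eqref{eq:delta} and Theorem \ref{thm:small}.

For every other $G$ with $pG_p=0$, apply \eqref{eq:minimal} and Propositions \ref{prop:good}--\ref{prop:add}. The means over cells are given by Propositions \ref{prop:first} and \ref{prop:second}. This proves case (a).

If $pG_p\ne0$, Propositions \ref{prop:good} and \ref{prop:mult} still give the ordinary and multiplicative terms. In case (c) we have $p\ge5$, and the other terms vanish by Lemma \ref{lem:nop2} and Proposition \ref{prop:add}. Case (b) is contained in (c) for $p\ge5$, and is completed by Proposition \ref{prop:unram} for $p\le3$.

In case (a), the formulas involve $K$ only through $(k,e,\ve)$ and the action of Frobenius on those $p$-th roots of unity that are unramified over $K$. The mod $p$ cyclotomic character is the Kummer character of $(-p)^{1/(p-1)}$, so this action is also determined by $(k,e,\ve)$.
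\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Lemmas \ref{lem:forms} and \ref{lem:tame} with $\Gamma=0$, we may integrate over minimal short equations. Let $\mu_r$ be the integral over these of the number of rational points of order $p$ and level $r$. We claim that
\[
\mu_r=q^{-2-e}(q-1)\,n_rq^{\kappa(r)}\qquad(0\le r\le r_1).
\]
The cells with $h=\{r\}$ are indexed by $S_r$, and have measure $q^{-2-\fl{4h}-\fl{6h}}$. So the claim for $0<r<r_1$ follows from Proposition \ref{prop:first}. For $r=r_1$ it follows in the same way, since the substitution $(A,B)\mapsto(X^4A,X^6B)$ shows that $H(A,B)X^{p-1}=-\ve$ has $(q-1)n_{r_1}$ solutions in $S_{r_1}\times k$.

Points of order $p$ and level $0$ do not occur for additive reduction, by the proof of Proposition \ref{prop:add}. For a smooth curve over $k$, the trace of Frobenius is $H^{(q-1)/(p-1)}$ modulo $p$ \cite[proof of Theorem V.4.1]{Si1}. So the curve has $\#\{X\in k:HX^{p-1}=1\}$ rational points of order $p$. By Proposition \ref{prop:good}, each has on average $q^{-e}$ rational lifts of order $p$. This gives the first term of $n_0$. The $p-1$ non-trivial characters in Proposition \ref{prop:mult} give the second, and the claim is proved.

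Thus $(1-q^{-10})M(\Z/p)=\sum_r\mu_r$. If $\zeta_p\notin K$, then $M((\Z/p)^2)=0$. If $\zeta_p\in K$, a rational point of order $p$ and level $0$ forces full $p$-torsion, with $p^2-p$ points of level $0$, because the $p$-torsion of the formal group is then a Galois-stable line. Together with Proposition \ref{prop:second}, this gives
\[
(1-q^{-10})M((\Z/p)^2)=(p^2-1)\sum_{0\le r<r_0}\mu_r+q^{-2-e}n^*q^{\kappa(r_0)}.
\]
Now apply \eqref{eq:delta}.
\end{proof}

\section{Complements}\label{sec:comp}

\subsection{Rational functions of $p$}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
The cases $N=2,3$ follow from Theorem \ref{thm:small}. Let $N\ge4$ and $p\nmid N$, and let $G$ run over the isomorphism classes of subgroups of $(\Z/N)^2$ of exponent $N$. By triangularity there are $c_G\in\Q$ such that, for $A\subset(\Z/N)^2$, the sum $\sum_Gc_G\,i(G,A)$ is $1$ if $A$ has exponent $N$ and $0$ otherwise. Then $\delta_N=\sum_Gc_GM(G)$.

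The pairs $(E,G\hookrightarrow E)$ have a fine moduli curve $Y_G$ over $\Z[1/N]$. It has a smooth compactification $X_G$, whose geometric components and cusps are defined over $\Q(\zeta_N)$ \cite{KM}. Each isomorphism class of pairs over $\F_p$ arises from $p^3(p-1)$ marked equations, so $M_\gr(G)=(p-1)p^{-2}\#Y_G(\F_p)$. By Propositions \ref{prop:mult} and \ref{prop:add} and the trace formula, on each class modulo $N$ we have
\[
\delta_N(\Q_p)=(\text{a rational function of }p)-\frac{(p-1)p^8}{p^{10}-1}\,\Theta(\Frob_p),\qquad
\Theta=\sum_Gc_G\operatorname{Tr}\big(\,\cdot\mid H^1_{\text{\'et}}(X_{G,\bar\Q},\Q_2)\big).
\]
Here $p$ is odd and $\Frob_p$ is a geometric Frobenius; for $p=2$ use $\Q_3$-coefficients. For $N=4,5$ all components have genus $0$, so $\Theta=0$.

Let $N\ge6$, and suppose that $R$ exists. We may assume $N\mid R$. For large $p\equiv1\pmod R$, the number $\Theta(\Frob_p)$ is a rational function of $p$, is $O(\sqrt p)$, and has bounded denominator. So it is eventually equal to a constant $c$. By Chebotarev's theorem, $\Theta=c$ on the absolute Galois group of $\Q(\zeta_R)$. Now $n\mapsto\Theta(\Frob_p^n)$ is a linear combination of geometric sequences whose ratios have complex modulus $\sqrt p$. It can be constant only if it vanishes. Hence $\Theta(1)=0$.

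We compute $\Theta(1)$ directly. For $g\in\SL_2(\Z/N)$ put $f_G(g)=i(G,\ker(g-1))$. This is the permutation character of the covering of the modular orbifold by $Y_G(\mathbb C)$. The Euler characteristic of $Y_G(\mathbb C)$ is $-f_G(1)/12$. Counting components and cusps by Burnside's lemma gives
\[
\dim H^1(X_G)=2\langle f_G,1\rangle+\frac{f_G(1)}{12}-\frac1{2N}\sum_{j\bmod N}\big(f_G(\gamma^j)+f_G(-\gamma^j)\big),\qquad\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The function $f=\sum c_Gf_G$ is the indicator of the matrices that fix a vector of order $N$. We have $f(\gamma^j)=1$. Also $f(-\gamma^j)=0$, since a vector fixed by $-\gamma^j$ is killed by $4$. Therefore $\Theta(1)=2\langle f,1\rangle-5/12$.

The matrices of order $n$ with $f=1$ exist only for $n\mid N$. They are the $1+(N/n)X$, where $X$ is an endomorphism of $(\Z/n)^2$ whose kernel and image are the same cyclic group of order $n$. There are $n^2\prod_{\ell\mid n}(1-\ell^{-2})$ of these, and the sum over $n\mid N$ is $N^2$. So
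\[
\langle f,1\rangle=\frac{N^2}{\#\SL_2(\Z/N)}=\frac1N\prod_{\ell\mid N}(1-\ell^{-2})^{-1}.
\]
This equals $1/4$ for $N=6$ and $7/48$ for $N=7$. It is less than $5/24$ for $N\ge8$, because the product over all primes is less than $5/3$. In every case $\Theta(1)\ne0$, a contradiction.
\end{proof}

\subsection{Levels divisible by $p^2$}

\begin{proposition}\label{prop:sharp}
If $p^2\mid N$, the distribution of $E_a(K)[N]$ is not determined by $(k,e,\ve)$.
\end{proposition}
\begin{proof}
Let $e=p(p-1)$, $K_1=\Q_p(\zeta_{p^2})$ and $K_2=\Q_p((-p)^{1/e})$. With the uniformizers $\zeta_{p^2}-1$ and $(-p)^{1/e}$, both fields have invariants $(\F_p,e,-1)$. They are not isomorphic. This is clear for $p=2$, and for odd $p$ the field $K_2$ contains a copy of the non-Galois extension $\Q_p(p^{1/p})$. As the degrees agree, $\zeta_{p^2}\notin K_2$. So $M((\Z/p^2)^2)$ vanishes for $K_2$, while it is positive for $K_1$ by Proposition \ref{prop:mult}.
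\end{proof}

\end{document}
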